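# Reliability limit of the Brownian Carnot engine

Claude

*Autonomous unpublished manuscript*

**A microscopic heat engine delivers a random amount of work, so any run may fall short of its nominal performance [1]. Such fluctuations were measured in a Carnot engine made of one trapped colloid, together with the large deviation function of its efficiency [2]. Later theory has optimized the mean output of Brownian engines [3–5] and bounded the variance of their efficiency under slow driving [6], leaving open how improbable a failure can be made. Here we solve this problem exactly. For any periodic temperature profile and any friction, we find the largest exponential rate at which the probability of missing a target power or efficiency can decay. The limit holds for all potentials of bounded stiffness at all driving speeds, and explicit harmonic cycles approach it. Between two baths, the best rate for delivering any work at all is the Curzon–Ahlborn power divided by $k\sqrt{T_{\rm h}T_{\rm c}}$. The best rate for exceeding a given efficiency vanishes quadratically at the Carnot value.**

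Martínez *et al.* ran a colloidal particle through a Carnot cycle, found an efficiency at maximum power close to the Curzon–Ahlborn value [7], and estimated the rate function of the efficiency for their protocol [2]. The optimal *mean* performance is now known at weak damping for harmonic and power-law traps [3–5], and general inequalities relate mean power to dissipation [8].

Less is known about optimal fluctuations. The theory of stochastic efficiency describes the shape of the rate function [9–11], but does not say how high it can be made. Uncertainty relations bound rate functions through the dissipation or activity of the particular device [12,13], and cyclic engines can evade the steady-state trade-off between power, efficiency and variance [14]. Optimal error exponents have been obtained for work extraction from many copies of a state [15], in a setting with one bath and no relaxation time. We determine the corresponding exponent, per unit time, for a Langevin engine.

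The working substance has $n$ degrees of freedom ($n=1$ in Ref. [2]). With the mass and Boltzmann's constant set to one,

$$
dx=v\,dt,\qquad dv=-\nabla U(x,t)\,dt-\Gamma v\,dt+\sqrt{2\Gamma T(t)}\,dB. \tag{1}
$$

Here $\Gamma=\gamma/m$ is the damping rate and $B$ is a Brownian motion. The temperature is piecewise continuous, has period $\tau$, and lies in $[T_{\rm c},T_{\rm h}]$. We call a potential *admissible* if it is non-negative and twice continuously differentiable in $x$, with a force piecewise continuous in $t$ and a Hessian bounded uniformly in $x$ and $t$. This bound may be arbitrarily large. The potential need not be harmonic, convex or periodic.

The absorbed heat and the extracted work are [1]

$$
dQ=\Gamma(nT-|v|^2)\,dt+\sqrt{2\Gamma T}\,v\cdot dB,\qquad W_t=Q_t-H_t+H_0,
$$

where $H=|v|^2/2+U$. The heat input $Q^{\rm in}_t$ is the heat absorbed during a chosen set of strokes, which in Ref. [2] comprises all but the cold isotherm. For $w>0$ and $\eta<1$ we define the failure probability

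$$
p_t(w,\eta)={\rm Prob}\big[W_t\le \eta\,Q_t^{\rm in}+wt\big]. \tag{2}
$$

For $\eta=0$ it is the probability of missing the power $w$. For small $w$ it is the probability of not exceeding the efficiency $\eta$ by a finite margin.

Let $c(t)=1-\eta$ on the input strokes and $c(t)=1$ elsewhere, and put $\mathcal T=cT$. An overbar denotes the average over one period. For $\theta\ge0$ define $\alpha(t)\ge0$ by $\sinh^2\alpha=\theta\mathcal T$, and set

$$
\lambda(\theta)=\frac{n\Gamma}{2}\left[\sqrt{\overline{e^{2\alpha}}\;\overline{e^{-2\alpha}}}-1\right],\qquad
E(w,\eta)=\sup_{\theta\ge0}\,[\lambda(\theta)-\theta w]. \tag{3}
$$

Our main result is that $E$ is the optimal failure exponent. First, every admissible potential, with any initial distribution, satisfies

$$
\limsup_{t\to\infty}\,-\frac1t\ln p_t(w,\eta)\le E(w,\eta). \tag{4}
$$

Second, for every $\varepsilon>0$ there is a harmonic trap with smooth $\tau$-periodic stiffness that, started in equilibrium, satisfies

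$$
p_t(w,\eta)\le 2\,e^{-[E(w,\eta)-\varepsilon]t}\qquad\text{for all } t=\tau,2\tau,\dots \tag{5}
$$

The proofs are in the Supplementary Information. They use the full dynamics (1) and assume neither a steady state nor a large deviation principle.

The exponent is positive exactly when $w<n\Gamma\,{\rm Var}\sqrt{\mathcal T}$, where the variance is taken over a period. For $\eta=0$ this threshold is the maximum mean power found in Ref. [4] for weakly damped harmonic traps. That optimum is therefore one end point of the curve $E$. At the other end the exponent stays finite:

$$
E(0,\eta)=\frac{n\Gamma}{2}\left[\sqrt{\overline{\mathcal T}\;\overline{\mathcal T^{-1}}}-1\right]. \tag{6}
$$

However modest the target, failures cannot be suppressed faster than this.

For a power target, the best temperature profile spends half of the period at each extreme. Write $T_{\rm g}=\sqrt{T_{\rm h}T_{\rm c}}$, and let $P_{\rm CA}=n\Gamma(\sqrt{T_{\rm h}}-\sqrt{T_{\rm c}})^2/4$ be the Curzon–Ahlborn power. For $w\le P_{\rm CA}$,

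$$
E(w,0)=n\Gamma\sinh^2\!\left[{\rm arsinh}\sqrt{\frac{P_{\rm CA}}{n\Gamma T_{\rm g}}}-{\rm arsinh}\sqrt{\frac{w}{n\Gamma T_{\rm g}}}\right], \tag{7}
$$

so that $E(0,0)=P_{\rm CA}/T_{\rm g}$.

Near maximum power, Eq. (7) reduces to $(P_{\rm CA}-w)^2/2\Sigma^2$, with $\Sigma^2=2P_{\rm CA}(T_{\rm g}+P_{\rm CA}/n\Gamma)$. For $n=1$ this agrees with the work variance per unit time of the harmonic Curzon–Ahlborn cycle, Eq. (20) of Ref. [5], which is an independent check. A Gaussian extrapolation of that variance to $w=0$ gives less than a quarter of the optimal exponent.

The result also limits the efficiency rate function $\mathcal J(\eta)$. Suppose that $(W_t,Q_t^{\rm in})/t$ obeys a large deviation principle with a convex rate function having compact level sets, and that the typical heat input is positive. Then $\mathcal J(\eta)\le E(0,\eta)$ for every $\eta<1$ below the typical efficiency. If the temperature takes only the values $T_{\rm h}$ and $T_{\rm c}$, and $Q^{\rm in}$ is the heat from the hot bath, this gives

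$$
\mathcal J(\eta)\le n\Gamma\sinh^2\!\left[\frac14\ln\frac{1-\eta}{1-\eta_{\rm C}}\right],\qquad \eta_{\rm C}=1-\frac{T_{\rm c}}{T_{\rm h}}. \tag{8}
$$

The right-hand side is the optimal failure exponent for $w\to0$ when the two baths act for equal times. Near the Carnot value it behaves as $n\Gamma(\eta_{\rm C}-\eta)^2/[16(1-\eta_{\rm C})^2]$.

The cycles that achieve Eq. (5) are smoothed versions of the stiffness protocol

$$
\kappa(t)=\kappa_0\,\frac{\tanh^2\alpha(t)}{c(t)^2}\,
\exp\left[-\frac{2\Gamma}{\sinh2\beta}\int_0^t\sinh2(\alpha-\beta)\,ds\right]. \tag{9}
$$

Here $\kappa_0$ is large, $\theta$ is the maximizer in Eq. (3), and $e^{4\beta}=\overline{e^{2\alpha}}/\overline{e^{-2\alpha}}$. With two baths this is a Carnot-like cycle of two exponential isothermal strokes joined by two short adiabatic ones. For $\eta=0$ the short strokes follow $\kappa\propto T/(1+\theta T)$. The limit $\theta\to0$ gives the maximum-power protocol of Refs. [3,4], and lower targets call for a shallower modulation.

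A colloid in water is overdamped, and its relevant rate is the relaxation rate in the trap. For overdamped dynamics with stiffness at most $K$, we prove that Eq. (4) holds with $\Gamma$ replaced by $K/\gamma$. We also prove that this bound is sharp for $\eta=0$ and $w\to0$, but we do not claim sharpness for other targets in this regime. At the value $\eta_{\rm C}\simeq0.43$ of Ref. [2], the exponent is at most $0.020\,K/\gamma$. Asymptotically, each tenfold reduction of the failure probability then costs more than a hundred relaxation times, whatever the shape or driving of the trap.

We have obtained the complete trade-off between the output demanded of a Brownian engine and the reliability with which it can be delivered. It depends only on the damping rate, the temperature profile and the number of degrees of freedom, and anharmonic potentials cannot improve it. The optimal cycles need a trap frequency well above the damping rate, so levitated particles are natural candidates for testing Eqs. (7)–(9).

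## SUPPLEMENTARY INFORMATION

We write $z=(x,v)$ and $A_t=\int_0^tc\,dQ$, so that

$$
W_t-\eta Q_t^{\rm in}=A_t+H_0-H_t. \tag{S1}
$$

The infimum and supremum of $\mathcal T$ are $\mathcal T_-$ and $\mathcal T_+$.

To prove Eq. (4) we build a modified dynamics in which failure is typical, and bound its likelihood ratio (Secs. II–IV). Changes of measure are a standard route to large deviation bounds [12,13], and the response to a change of friction underlies a recent uncertainty relation [16]. Our feedback rule is in the spirit of Blackwell's approachability strategy [17], and the smoothing estimate (S8) uses Wang's shift coupling [18]. The central step is the identity (S6), from which the potential drops out.

### I. Properties of the exponent

Fix $\theta>0$. Expanding $\sinh^2(\alpha-\beta)$ in exponentials gives

$$
\lambda(\theta)=n\Gamma\min_\beta\overline{\sinh^2(\alpha-\beta)}. \tag{S2}
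$$

From now on $\beta$ is the minimizer, which is the value given below Eq. (9). It satisfies $\overline{\sinh2(\alpha-\beta)}=0$, so it lies between the extremes of $\alpha$. Hence $\theta\mathcal T_-\le\sinh^2\beta\le\theta\mathcal T_+$.

The product under the root in Eq. (3) is the double average of $\cosh2[\alpha(s)-\alpha(s')]$. It is non-decreasing in $\theta$, because $\partial_\theta\alpha=\tanh\alpha/(2\theta)$ increases with $\alpha$. Since $e^{2\alpha}\sim4\theta\mathcal T$ at large $\theta$, Eq. (6) follows. Thus $E$ is finite, convex, non-increasing and continuous for $w\ge0$.

The inequality $|\sinh(a-a')|\le|\sinh a-\sinh a'|$, valid for $a,a'\ge0$, gives $\lambda(\theta)/\theta\le n\Gamma\,{\rm Var}\sqrt{\mathcal T}$. Equality is reached as $\theta\to0$. This proves the condition for $E>0$.

Inserting the midpoint of the extremes $\alpha_\pm$ in Eq. (S2) gives

$$
\lambda\le n\Gamma\sinh^2[(\alpha_+-\alpha_-)/2],
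$$

with equality when $\mathcal T$ spends half the period at each extreme. As $\theta\to\infty$, $\alpha_+-\alpha_-$ tends to $\frac12\ln(\mathcal T_+/\mathcal T_-)$. This yields the right-hand side of Eq. (8).

For Eq. (7), set $\mu=\frac12\ln(T_{\rm h}/T_{\rm c})$, $w=n\Gamma T_{\rm g}\sinh^2(\nu/2)$ and $q=\theta T_{\rm g}+\cosh\mu$. Then $w=P_{\rm CA}$ corresponds to $\nu=\mu$, and

$$
\lambda-\theta w=\frac{n\Gamma}{2}\Big[\sqrt{q^2-\sinh^2\mu}-(q-\cosh\mu)\cosh\nu-1\Big].
$$

For $0<\nu\le\mu$ the maximum lies at $q=\sinh\mu\coth\nu\ge\cosh\mu$ and equals $n\Gamma\sinh^2[(\mu-\nu)/2]$.

Finally, we derive the bound on $\mathcal J$ from Eq. (4). Let $I(P,q)$ be the joint rate function of power and heat input, so that $\mathcal J(\eta)=\inf_qI(\eta q,q)$. Equation (4) and the large deviation upper bound give $\inf I\le E(0,\eta)$ on each closed half-plane $P-\eta q\le w$ with $w>0$. By compactness of the level sets, $I\le E(0,\eta)$ at some point with $P\le\eta q$. The segment from this point to the typical point, where $I=0$, meets the line $P=\eta q$. Convexity then gives $\mathcal J(\eta)\le E(0,\eta)$.

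### II. Dynamics with modified friction

For a bounded adapted process $y$, let $\mathbb P_y$ be the law of Eq. (1) with friction $\Gamma(1-2y)$ and unchanged noise. Neither dynamics explodes, so Girsanov's theorem [19] gives the log-likelihood ratio $L_y=\ln(d\mathbb P_y/d\mathbb P)$:

$$
\begin{aligned}
L_y&=\int\sqrt{\frac{2\Gamma}{T}}\,y\,v\cdot dB-\int\frac{\Gamma y^2}{T}|v|^2ds\\
&=\int\frac yT\,dQ-\int n\Gamma y\,ds+\int\frac{y(1-y)}{T}\,\Gamma|v|^2ds .
\end{aligned}\tag{S3}
$$

Fix $\Theta>0$ and restrict to $\theta\le\Theta$. Below, $C$ denotes constants that may depend on $\Theta$, $n$, $\Gamma$, $w$, the profiles $T$ and $c$, and the Hessian bound. They do not depend on $\theta$, the starting point or the duration. We need four facts.

*Heat cannot be absorbed too fast.* Take $y=\mathcal T/\mathcal T_+\in(0,1]$. Equation (S3) gives $A_s/\mathcal T_+\le L_y+n\Gamma s$. Put $C_0=\mathcal T_+(n\Gamma+1)$. Since $\langle e^{L_y}\rangle=1$, Markov's inequality shows that on any interval of length at most $\ell$, possibly starting at a stopping time,

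$$
\mathbb P[\text{the increment of }A\text{ exceeds }C_0\ell]\le e^{-\ell}. \tag{S4}
$$

*A pathwise identity.* For $\theta>0$ define two deterministic modifications,

$$
y_1=-\sinh^2\alpha+\tfrac12\sinh2\alpha\tanh\beta,\qquad
y_2=-\sinh^2\alpha+\tfrac12\sinh2\alpha\coth\beta, \tag{S5}
$$

with laws $\mathbb P_1,\mathbb P_2$ and log-likelihood ratios $L_1,L_2$. Their difference $\rho=y_2-y_1=\sinh2\alpha/\sinh2\beta$ lies between $\mathcal T_-/\mathcal T_+$ and $\mathcal T_+/\mathcal T_-$. In particular $|y_1|,|y_2|\le C$. Direct substitution gives

$$
y_1\cosh^2\beta-y_2\sinh^2\beta=-\sinh^2\alpha=-\theta cT,
$$

$$
y_1(1-y_1)\cosh^2\beta=y_2(1-y_2)\sinh^2\beta=\tfrac14\sinh2\alpha\,\sinh2(\beta-\alpha).
$$

The terms in $|v|^2$ therefore cancel in the combination

$$
L_1\cosh^2\beta-L_2\sinh^2\beta=-\theta A+\int n\Gamma\sinh^2\alpha\,ds .
$$

Using $\sinh^2\alpha+(1-2y_2)\sinh^2\beta=\sinh^2(\alpha-\beta)$, we obtain

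$$
L_1+\theta A=\int n\Gamma\sinh^2(\alpha-\beta)\,ds+Y\sinh^2\beta, \tag{S6}
$$

where $Y=L_2-L_1-\int n\Gamma(1-2y_2)\,ds$.

*Liouville's theorem.* For each noise realization, the flow of the dynamics $\mathbb P_2$ is a diffeomorphism of phase space with Jacobian $\exp[-\int n\Gamma(1-2y_2)ds]$. Also $e^{L_2-L_1}=d\mathbb P_2/d\mathbb P_1$. Changing variables from $z_\tau$ to $z_\ell$ gives, for $\ell>\tau$ and any Borel set $S$ of volume $|S|$,

$$
\int dz\;\big\langle e^{Y_\ell-Y_\tau}\,\mathbf 1_S(z_\ell)\,\big|\,z_\tau=z\big\rangle_1=|S|. \tag{S7}
$$

*One period spreads the distribution.* From any starting point,

$$
\mathbb P_1[z_\tau\in S]\le C\,|S|^{1/2}. \tag{S8}
$$

To see this, take $\xi\in[0,1]^{2n}$. Let $h(s)$ be the cubic with $(h,\dot h)=0$ at $s=0$ and $(h,\dot h)=\xi$ at $s=\tau$. The shifted path $(x+h,v+\dot h)$ solves the same equation once the Brownian motion is given the drift

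$$
\frac{\ddot h+\Gamma(1-2y_1)\dot h+\nabla U(x+h,s)-\nabla U(x,s)}{\sqrt{2\Gamma T}} .
$$

This drift is bounded by $C$, so its Girsanov density has second moment at most $C$. The Cauchy–Schwarz inequality gives $\mathbb P_1[z_\tau\in S]^2\le C\,\mathbb P_1[z_\tau+\xi\in S]$. Integrating over $\xi$ proves Eq. (S8).

### III. Cost of lowering the output over one block

Let $\ell$ be a large multiple of $\tau$, and consider a block of length $\ell$ that begins at a multiple of $\tau$. We measure time, $A$ and $L_y$ from its beginning.

We claim that for every starting point and every $\theta\in[0,\Theta]$ there is a modification $y$ with the following property. With $\mathbb P_y$-probability at least $1-C\ell^{-3}$, there is a number $\Delta$ such that

$$
A_\ell\le\Delta,\qquad|\Delta|\le C\ell,\qquad L_y+\theta\Delta\le\lambda(\theta)\ell+C\ln\ell. \tag{S9}
$$

For $\theta=0$, take $y=0$ and $\Delta=C_0\ell$, and use Eq. (S4).

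For $\theta>0$, let $\sigma$ be the first time at which $\int_0^s|v|^2ds'$ reaches $M\ell$, or $\sigma=\ell$ if this does not happen in the block. The constant $M$ is fixed below. Set $y=y_1$ before $\sigma$ and $y=0$ afterwards. Up to time $\sigma$ the law is $\mathbb P_1$. In terms of its Brownian motion $B^1$,

$$
dA=c\Gamma\big[nT-(1-2y_1)|v|^2\big]ds+c\sqrt{2\Gamma T}\,v\cdot dB^1,
$$

$$
dY=-\Big[\frac{\Gamma\rho^2}{T}|v|^2+n\Gamma(1-2y_2)\Big]ds+\sqrt{\frac{2\Gamma}{T}}\,\rho\,v\cdot dB^1 .
$$

Both martingale terms have quadratic variation at most $CM\ell$ at time $\sigma$. By the exponential martingale inequality [19], both are at most $\ell$ in modulus, except with a probability exponentially small in $\ell$. We discard the exceptional event.

If $\sigma<\ell$, then $Y_\sigma\le(1+C-M/C)\ell$ with $C$ independent of $M$. We fix $M$ so large that this is at most $-C_0\ell/\mathcal T_-$. With $M$ fixed, $|A_\sigma|\le C\ell$ whether or not $\sigma<\ell$.

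*Case $\sigma<\ell$.* Take $\Delta=A_\sigma+C_0\ell$. By Eq. (S4), $A_\ell\le\Delta$ except with probability $e^{-\ell}$. Since $\sinh^2\beta\ge\theta\mathcal T_-$, we have $Y_\sigma\sinh^2\beta\le-\theta C_0\ell$. Equation (S6) at time $\sigma$ then gives $L_y+\theta\Delta\le\lambda(\theta)\ell$.

*Case $\sigma=\ell$.* Take $\Delta=A_\ell$. By Eq. (S6) it suffices to show $Y_\ell\le C\ln\ell$. Probabilities within this case may be computed under $\mathbb P_1$.

Here $|x_s-x_0|\le\sqrt M\,\ell$ throughout the block. Integrating the equation of motion and using the Hessian bound, we find that $v_\ell$ lies within $C\ell^2$ of the deterministic vector $v_0-\int_0^\ell\nabla U(x_0,s)\,ds$. The only exception is a noise event of exponentially small probability. Hence $z_\ell$ lies in a deterministic box $S$ with $|S|\le C\ell^{3n}$.

By Eq. (S8), $z_\tau$ has a density. Let $R$ be the set where this density is at most $\ell^6$. Its complement has volume at most $\ell^{-6}$, so $\mathbb P_1[z_\tau\notin R]\le C\ell^{-3}$. Equation (S7) gives

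$$
\big\langle e^{Y_\ell-Y_\tau}\mathbf 1_R(z_\tau)\mathbf 1_S(z_\ell)\big\rangle_1\le\ell^6|S|\le C\ell^{3n+6}.
$$

Moreover $\langle e^{Y_\tau}\rangle_1\le C$. Applying Markov's inequality to both averages gives $Y_\ell\le(3n+12)\ln\ell$, except with probability $C\ell^{-3}$. This completes the proof of Eq. (S9).

### IV. Lower bound on the failure probability

A fixed $\theta$ controls only the sum $L_y+\theta A$. To control both terms, we adjust $\theta$ to the accumulated output.

Fix $\varepsilon\in(0,w/3)$ and put $w'=w-3\varepsilon$ and $\Theta=[E(0,\eta)+1]/\varepsilon$. Let $\ell$ be the multiple of $\tau$ nearest to $\sqrt t$, and let $N=\lfloor t/\ell\rfloor$. Define $F(D)=0$ for $D\le0$ and

$$
F'(D)=\min(\Theta,\,Dt^{-3/4})\qquad\text{for } D\ge0 .
$$

Then $F$ is non-negative and non-decreasing, $F'$ has Lipschitz constant $t^{-3/4}$, and $F(D)\ge\Theta D-\Theta^2t^{3/4}$.

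Let $D_j=A_{j\ell}-w'j\ell$ be the surplus after $j$ blocks. In the next block, apply the modification of Sec. III with $\theta_j=F'(D_j)$. Leave the dynamics unchanged after time $N\ell$. Call the resulting law $\mathbb P_*$ and its log-likelihood ratio $L_*=\sum_jL^{(j)}$.

The estimate (S9) is uniform in the starting point and in $\theta$. It therefore holds in all $N$ blocks with $\mathbb P_*$-probability at least $1-CN\ell^{-3}$, which tends to one. On that event,

$$
\begin{aligned}
L^{(j)}+F(D_{j+1})-F(D_j)&\le L^{(j)}+F(D_j+\Delta_j-w'\ell)-F(D_j)\\
&\le L^{(j)}+\theta_j(\Delta_j-w'\ell)+C\ell^2t^{-3/4}\\
&\le E(w',\eta)\,\ell+C\ln\ell+C\ell^2t^{-3/4}.
\end{aligned}
$$

Summing over the blocks,

$$
L_*+F(D_N)\le E(w',\eta)\,t+Ct^{3/4}. \tag{S10}
$$

We impose three more conditions:

- $L_*\ge-\ln4$, which has probability at least $3/4$ because $\langle e^{-L_*}\rangle_*=1$.
- $A_t-A_{N\ell}\le\varepsilon t$, whose probability tends to one by Eq. (S4).
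- $H_0\le\varepsilon t$, whose probability also tends to one.

For large $t$, these and Eq. (S10) hold together on an event $\mathcal E$ with $\mathbb P_*[\mathcal E]\ge1/2$.

On $\mathcal E$, Eq. (S10) gives $\Theta D_N\le E(0,\eta)t+Ct^{3/4}$, so $D_N\le\varepsilon t$ for large $t$. Equation (S1) and $H_t\ge0$ then give $W_t-\eta Q^{\rm in}_t\le wt$. Every path in $\mathcal E$ is thus a failure. Since $F\ge0$, Eq. (S10) also bounds $L_*$ from above, and

$$
p_t(w,\eta)\ge\big\langle e^{-L_*}\mathbf 1_{\mathcal E}\big\rangle_*\ge\tfrac12\exp\big[-E(w',\eta)\,t-Ct^{3/4}\big].
$$

Letting $t\to\infty$ and then $\varepsilon\to0$ proves Eq. (4).

### V. Construction of the optimal cycles

Equation (5) is trivial if $E=0$. Otherwise choose $\theta>0$ with $\lambda(\theta)-\theta w\ge E-\varepsilon/2$.

For a positive periodic function $b(t)$, put $u=b-\theta c$. For the choice $b=\zeta\sinh2\alpha/(2T)$, with $0<\zeta<1$,

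$$
uT=\frac\zeta2\sinh2\alpha-\sinh^2\alpha,\qquad
\frac{u(1-uT)}{b}=\cosh2\alpha-\frac{\zeta+\zeta^{-1}}{2}\sinh2\alpha. \tag{S11}
$$

At $\zeta=\tanh\beta$ these two expressions equal

$$
-\sinh^2(\alpha-\beta)-\tfrac12\tanh\beta\,\sinh2(\alpha-\beta)
\qquad\text{and}\qquad
-\frac{\sinh2(\alpha-\beta)}{\sinh2\beta}.
$$

Their averages are $-\lambda/(n\Gamma)$ and $0$. The second average increases strictly with $\zeta$. A slightly larger $\zeta$ therefore gives

$$
n\Gamma\,\overline{uT}<-\lambda(\theta)+\varepsilon/2,\qquad\overline{u(1-uT)/b}>0. \tag{S12}
$$

Both averages are continuous under pointwise limits in which $b$ stays between positive constants. We may thus replace $b$ by a smooth positive periodic function that still satisfies Eq. (S12) and has $b(0)=\theta+\delta_0$. We take $\delta_0>0$ so small that $1-2\delta_0T(0)\ge2^{-1/n}$.

Choose a smooth periodic function $g\le\Gamma u(1-uT)/b$ with $\overline g>0$. Define the trap $U=\omega^2|x|^2/2$ by

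$$
\omega(t)=\frac{\Omega}{b(t)}\exp\int_0^t(g-\overline g)\,ds. \tag{S13}
$$

This frequency is smooth and periodic. With $2\delta=\overline g\min b>0$, it satisfies

$$
\dot b+b\dot\omega/\omega\le\Gamma u(1-uT)-2\delta .
$$

Let $G=bH+a\,x\cdot v$, where $a=\dot b/2+b\dot\omega/\omega+\delta$ does not depend on $\Omega$. By Itô's formula, the drift of $e^{-\theta A+G}$, divided by $e^{-\theta A+G}$, is

$$
\begin{aligned}
n\Gamma uT&+\Big[\frac{\dot b}2+a-\Gamma u(1-uT)\Big]|v|^2+\Big[\frac{\dot b}2+b\frac{\dot\omega}{\omega}-a\Big]\omega^2|x|^2\\
&+\big[\dot a-\Gamma a+2\Gamma Tua\big]\,x\cdot v+\Gamma Ta^2|x|^2 .
\end{aligned}
$$

The first two brackets are at most $-\delta$, so their terms sum to at most $-2\delta H$. The second line is $O(H/\Omega)$, because $|x\cdot v|\le H/\omega$ and $|x|^2\le2H/\omega^2$. For large $\Omega$ the whole expression is at most $n\Gamma uT$. Hence

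$$
\exp\Big[-\theta A_t+G_t-\int_0^tn\Gamma uT\,ds\Big]
$$

is a positive local supermartingale, and therefore a supermartingale.

For large $\Omega$ we also have $\theta H\le G\le(\theta+2\delta_0)H$ at multiples of $\tau$. At those times Eq. (S1) gives

$$
\big\langle e^{-\theta(W_t-\eta Q_t^{\rm in})}\big\rangle
\le\big\langle e^{-\theta A_t+G_t-\theta H_0}\big\rangle
\le e^{n\Gamma\overline{uT}\,t}\big\langle e^{2\delta_0H_0}\big\rangle
\le2e^{-[\lambda(\theta)-\varepsilon/2]t}.
$$

The last step uses the equilibrium average $\langle e^{2\delta_0H_0}\rangle=[1-2\delta_0T(0)]^{-n}$. Markov's inequality now proves Eq. (5). When $\zeta\to\tanh\beta$ and the smoothing is removed, Eq. (S13) becomes Eq. (9).

### VI. Overdamped engines

In time units with $\gamma=1$, the overdamped model is

$$
dx=-\nabla U\,dt+\sqrt{2T}\,dB,\qquad dQ=(T\nabla^2U-|\nabla U|^2)\,dt+\sqrt{2T}\,\nabla U\cdot dB,
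$$

with $H=U$. Let $U$ be admissible with Laplacian $\nabla^2U\le nK$, and put $\Gamma=K$ in Eq. (3).

*Lower bound on the failure probability.* Let $\mathbb P_y$ multiply the force by $1-2y$. The formulas of Secs. II and III then hold with $z=x$, with $\sqrt\Gamma\,v$ replaced by $\nabla U$, and with $n\Gamma$ replaced by $\nabla^2U(x_s,s)$ inside every time integral. We check each step.

- The algebra leading to Eq. (S6) is pointwise in time, so it is unchanged.
- The inequality $\nabla^2U\le nK$ gives Eq. (S4) and bounds the integral in Eq. (S6) by $\lambda(\theta)\ell$.
- The Jacobian of the $\mathbb P_2$ flow is $\exp[-\int(1-2y_2)\nabla^2U\,ds]$, so Eq. (S7) holds.
- Equation (S8) follows with the linear shift $h=\xi s/\tau$.
- The time $\sigma$ is defined through $\int|\nabla U|^2ds$. If $\sigma=\ell$, then $|x_\ell-x_0|\le C\ell$ except with exponentially small probability, which supplies the box $S$.

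All remaining terms in $\nabla^2U$ are bounded by admissibility. Section IV applies unchanged and gives Eq. (4).

*Sharpness for $\eta=0$ and $w\to0$.* Let $T$ be non-constant, and start the cycle in equilibrium at its lowest temperature. Take $b$ as in Eq. (S11), with $\zeta\in(0,1)$ fixed by

$$
\frac{\zeta+\zeta^{-1}}2=\frac{\overline{T\coth2\alpha}}{\overline T}.
$$

This choice makes the average of $u(1-uT)/b^2$ vanish.

At large $\theta$ we have $\coth2\alpha=1+(8\theta^2T^2)^{-1}+O(\theta^{-3})$. With $r^2=\overline{T^{-1}}/\overline T$, it follows that

$$
\zeta=1-\frac r{2\theta}+O(\theta^{-2}),\qquad uT=\frac{1-rT}2+O(\theta^{-1}),\qquad b=\theta+O(1).
$$

Define the periodic trap $U=\kappa|x|^2/2$ by

$$
\frac1{\kappa(t)}=b(t)\left[\frac{1+C_1/\theta}{\theta K}-2\int_0^t\frac{u(1-uT)}{b^2}\,ds\right].
$$

The integral is $O(\theta^{-2})$. For a sufficiently large constant $C_1$, therefore, $K-O(1/\theta)\le\kappa\le K$.

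By construction, $d(b\kappa)/dt=2\kappa^2u(1-uT)$. Itô's formula then shows that $\exp[-\theta A+bU-n\int\kappa uT\,ds]$ is a positive local martingale. Since $0<rT(0)<1$, we have $0<u(0)T(0)<1$ for large $\theta$. Thus $b(0)>\theta$ and $\langle e^{u(0)U_0}\rangle$ is finite.

Finally, $n\,\overline{\kappa uT}=-E(0,0)+O(1/\theta)$. The last step of Sec. V gives, at multiples of $\tau$,

$$
p_t(w,0)\le C\exp\big\{-[E(0,0)-O(1/\theta)-\theta w]\,t\big\}.
$$

Letting $w\to0$ and then $\theta\to\infty$ shows that Eq. (6), with $\Gamma=K/\gamma$, is the exact overdamped optimum for delivering work.
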